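\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\Var{\mathsf{Var}}
\def\Bias{\mathsf{Bias}}
\def\Poi{\mathsf{Poi}}
\def\one{\mathbf{1}}

\begin{document}

\title{An Elementary Proof of the Adaptive Minimax Rates\\ for Shannon Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Jiao, and Weissman determined the minimax squared error for estimating Shannon entropy from $n$ samples over distributions on $S$ symbols with entropy at most $H$. They also showed that the estimator of Jiao, Venkat, Han, and Weissman attains this rate while being told neither $S$ nor $H$.

We give a short, self-contained proof of their theorem, for the same estimator and with the same leading constant in the refined upper bound. For the lower bound, we evaluate the Fej\'er kernel on two interlaced grids and use the resulting laws in a stick-breaking prior. This needs no duality, no lower bound on approximation error, no Poissonization, and no approximate probability vectors. For the upper bound, an integral of the same kernel yields one pointwise bias bound, which is summed by convexity. The only inequality quoted from approximation theory is Markov's bound on the derivative of a polynomial.
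\end{abstract}

\section{Introduction}

The Shannon entropy of a distribution $P=(p_1,\dots,p_S)$ is
\begin{equation}
H(P)\triangleq\sum_{i=1}^S f(p_i),\qquad f(x)\triangleq-x\ln x .
\end{equation}
Suppose that it is to be estimated from $n$ independent draws from $P$. For fixed $S$ and large $n$, the entropy of the empirical distribution is a satisfactory answer. Once $S$ is comparable to $n$, many symbols are seen rarely or never, and the error is governed by the bias that they cause.

\subsection{Existing literature}

The empirical entropy needs on the order of $S$ samples to reach constant accuracy \cite{Paninski}. Valiant and Valiant \cite{VV} showed that the optimal order is $S/\ln S$. The minimax squared error was found by Wu and Yang \cite{WY} and by Jiao \emph{et al.} \cite{JVHW} through best polynomial approximation; see \cite{WYbook} for an account of the method. Hao and Orlitsky \cite{HO} later designed a different estimator and compared it, distribution by distribution, with the empirical entropy of order $n\ln n$ samples.

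Lower bounds in this area come from pairs of priors with matching moments, as in \cite{LNS,CL,WY}; an exposition is given in \cite{Canonne}. Such pairs are often obtained by duality. Explicit ones have been built from Laguerre polynomials for entropy \cite{VV}, from Chebyshev roots for histogram testing \cite{CDKL}, and from divided differences for R\'enyi entropy \cite{Wang}. Explicit near-best approximations of $f$ by truncated Chebyshev series are also known; see \cite{CGW} and its references.

\subsection{Adaptive estimation by elementary means}

Han, Jiao, and Weissman \cite[Thm.~2]{HJW} found the minimax rate over every class of distributions with bounded entropy, and proved that the estimator of \cite{JVHW} attains all these rates at once. Their upper bound imports the bias and variance analysis of \cite{JVHW}, and sharpens it using Ibragimov's asymptotics and two theorems of Ditzian and Totik. Their lower bound has three ranges of parameters. It extends the argument of \cite{WY} using duality, direct and converse theorems of approximation, a Poisson model for unnormalized vectors, and conditioned priors.

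We prove the same theorem without these tools. There are two main changes.
\begin{enumerate}
\item \emph{One explicit polynomial serves both bounds.} Integrating the Fej\'er kernel gives an approximation of $f$ with a pointwise error bound, and Markov's inequality passes that bound to the best approximation. Evaluating the kernel on two grids gives two laws with matching moments. One has an atom at zero and the other stays away from zero, which is all that is needed to separate the entropies.
\item \emph{Moments are matched for conditional probabilities.} We draw the ratios $p_i/(p_i+\dots+p_S)$ independently. The result is always a probability vector, its mean entropy has a closed form, and indistinguishability reduces to a statement about coin tosses. A single pair of priors covers both regimes of the theorem.
\end{enumerate}

Several steps are not ours. The reweighting in the proof of Lemma~\ref{lem:match}, the two-point argument, and the Taylor expansion for frequent symbols follow \cite{WY,JVHW,HJW}. Bounding coefficients through Chebyshev polynomials is standard \cite{CL}. The Fej\'er kernel and stick-breaking are classical, and the latter has been used for Bayesian entropy estimation \cite{APP}. We are not aware of an earlier use of them to prove these rates.

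\subsection{Mathematical framework and estimator construction}

Let $\mathcal M_S(H)$ be the set of distributions on $\{1,\dots,S\}$ with $H(P)\le H$.\footnote{Zero entries are allowed. Requiring full support does not change \eqref{eq:R}, because such distributions are dense in $\mathcal M_S(H)$ and the risk of a fixed estimator is continuous in $P$.} For $n$ i.i.d.\ observations, put
\begin{equation}\label{eq:R}
R(S,n,H)\triangleq\inf_{\hat H}\sup_{P\in\mathcal M_S(H)}\bE_P\big(\hat H-H(P)\big)^2 .
\end{equation}
We write $x\wedge y=\min\{x,y\}$, $\ln_+x=\max\{\ln x,0\}$, and $(x)_k=x(x-1)\cdots(x-k+1)$.

The estimator of \cite{JVHW} is defined in the Poissonized model with a split sample. As in \cite{HJW}, $n$ there denotes the rate after splitting, so the data are independent counts $X_i,Y_i\sim\Poi(np_i)$, $1\le i\le S$. In this model $n$ need not be an integer. Fix $c_1\ge16$ and $c_2>0$ with $\epsilon\triangleq8c_2\ln2<1$, and set
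\begin{equation}
\Delta=\frac{c_1\ln n}{n},\qquad K=\lceil c_2\ln n\rceil .
\end{equation}
Let $G$ be the best uniform approximation of $f$ on $[0,1]$ of degree at most $K$. Define $g_1,\dots,g_K$ by
\begin{equation}\label{eq:gk}
\sum_{k=1}^K g_ky^k=G(y)-G(0)-y\ln(4\Delta).
\end{equation}
The estimator is $\hat H^*=\sum_i\xi(X_i,Y_i)$, where
\begin{align}
\xi(X,Y)&=L\,\one(Y\le2n\Delta)+U\,\one(Y>2n\Delta),\\
L&=V\wedge1,\qquad V=4\Delta\sum_{k=1}^Kg_k\frac{(X)_k}{(4n\Delta)^k},\\
U&=I_n(X/n)\Big(f(X/n)+\frac1{2n}\Big).
\end{align}
Here $I_n$ is any $[0,1]$-valued function equal to $0$ on $[0,\Delta/4]$ and to $1$ on $[\Delta/2,\infty)$. The smooth interpolation of \cite{JVHW,HJW} is one such function. Unobserved symbols contribute zero, so $\hat H^*$ depends on neither $S$ nor $H$.

\section{Main Results}

Fix a constant $H_0>0$. Constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ depend only on $H_0$, $c_1$ and $c_2$.

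\begin{theorem}[Han, Jiao, and Weissman]\label{th:main}
Let $n\ge2$ and $H_0\le H\le\ln S$. Then
\begin{equation}\label{eq:rate}
R(S,n,H)\asymp\Psi\triangleq
\begin{cases}
\dfrac{S^2}{(n\ln n)^2}+\dfrac{H\ln S}{n}&\text{if }S\ln S\le e^2nH\ln n,\\[3mm]
\Big[\dfrac{H}{\ln S}\ln\Big(\dfrac{S\ln S}{nH\ln n}\Big)\Big]^2&\text{otherwise.}
\end{cases}
\end{equation}
In the Poissonized model, $\hat H^*$ with $\epsilon\le1/2$ has maximum risk $O(\Psi)$ over $\mathcal M_S(H)$. In the second case of \eqref{eq:rate}, for every $\epsilon<1$,
\begin{equation}\label{eq:refined}
\sup_{P\in\mathcal M_S(H)}\bE_P\big(\hat H^*-H(P)\big)^2\le
\Big[\frac{H}{\ln S}\ln\Big(\frac{S\ln S}{nH\ln n}\Big)+O\Big(\frac H{\ln S}+\frac{\ln n}{n^{1-\epsilon}}\Big)\Big]^2 .
\end{equation}
\end{theorem}

This is Theorem~2 of \cite{HJW}, with $\ln n$ in place of $(\ln n)^5$ in the last remainder. Our range of $c_1,c_2$ contains the choices made in its proof. The results of \cite{HJW} on plug-in rules are separate statements, which we neither use nor reprove.

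Throughout the proof we abbreviate
\begin{equation}
a=\frac H{\ln S}\le1,\qquad \delta=\frac1{n\ln n},\qquad r=\frac{S\delta}{a},\qquad \rho=a\ln(1+r).
\end{equation}
The two cases of \eqref{eq:rate} are $r\le e^2$ and $r>e^2$, and
\begin{equation}\label{eq:Psi}
\Psi\asymp\rho^2+\frac{H\ln S}{n}\,\one(r\le e^2).
\end{equation}
We always have $r\le S\ln S/H_0$, while $n\le8\sqrt S$ implies $r\ge S\delta\gtrsim S^{1/3}$. Hence
\begin{equation}\label{eq:saturate}
\rho\lesssim H\ \text{ for all }n,\qquad \rho\asymp H\ \text{ for }n\le8\sqrt S .
\end{equation}
The lemmas stated in the next two sections are proved in Appendix~\ref{app:proofs}.

\section{Proof of Upper Bounds in Theorem \ref{th:main}}

The first lemma contains everything that we need to know about the best approximation.

\begin{lemma}\label{lem:poly}
We have $\sum_{k=1}^K|g_k|\lesssim7^K$, and for $0<y\le1$,
\begin{equation}
|G(y)-G(0)-f(y)|\le y\ln_+\frac1{K^2y}+5\,(y\wedge K^{-2}).
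\end{equation}
\end{lemma}

It leads to bounds for a single symbol that are valid for every $p$.

\begin{lemma}\label{lem:symbol}
There is a constant $C=C(c_1,c_2)$ such that, for $0<p\le1$ and independent $X,Y\sim\Poi(np)$,
\begin{align}
|\bE\xi(X,Y)-f(p)|&\le p\ln\Big(1+\frac{C\delta}{p}\Big),\label{eq:bias1}\\
\Var(\xi(X,Y))&\lesssim\frac{p\wedge\delta}{n^{1-\epsilon}}+\frac{p\ln^2(e/p)}{n}\,\one(p>\Delta).\label{eq:var1}
\end{align}
\end{lemma}

The entropy constraint enters only when we sum over the symbols.

\begin{lemma}\label{lem:sum}
For $P\in\mathcal M_S(H)$ and $\gamma>0$, with sums taken over $p_i>0$,
\begin{equation}
\sum_ip_i\ln\Big(1+\frac\gamma{p_i}\Big)\le a\ln\Big(1+\frac{S\gamma}a\Big)+a+\gamma,
\qquad
\sum_ip_i\ln^2\frac e{p_i}\lesssim H\ln S .
\end{equation}
\end{lemma}

The summands of $\hat H^*$ are independent. Lemmas~\ref{lem:symbol} and~\ref{lem:sum}, together with $\ln(1+x)\le x$ and $\Delta\ge1/n$, give
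\begin{align}
|\Bias(\hat H^*)|&\le\min\{CS\delta,\ a\ln(1+Cr)+a+C\delta\},\\
\Var(\hat H^*)&\lesssim\frac{1\wedge S\delta}{n^{1-\epsilon}}+\frac{(\ln n)^2\wedge(H\ln S)}{n}.
\end{align}
If $r\le e^2$ and $\epsilon\le1/2$, the risk is $O(\Psi)$, because $S\delta/\sqrt n\le(S\delta)^2+1/n$.

Now let $r>e^2$. The variance is $v=O(n^{\epsilon-1})$, and the absolute bias is at most $\beta=a\ln r+C'(a+\delta)$ for a constant $C'>0$. Since $S\le r/\delta$, we have $\ln S\le\ln r+2\ln n\lesssim\ln r\cdot\ln n$. Thus $\beta\ge a\ln r\gtrsim1/\ln n$, and
\begin{equation}
\sqrt{\beta^2+v}\le\beta+\frac v{2\beta}\le a\ln r+O\Big(a+\frac{\ln n}{n^{1-\epsilon}}\Big)\lesssim a\ln r .
\end{equation}
This proves \eqref{eq:refined} and the bound $O(\Psi)$ in the Poissonized model.

It remains to pass to exactly $n$ observations. If $n<8$, the zero estimator has risk at most $H^2\lesssim\Psi$ by \eqref{eq:saturate}. Otherwise draw $N\sim\Poi(n/2)$ conditioned on $N\le n$, split the first $N$ observations by fair coins, and apply $\hat H^*$ with rate $n/4$ and $\epsilon=1/2$. The conditioning event has probability at least $1/2$, so the risk is at most twice the Poissonized risk. Averaging over the auxiliary randomness does not increase it. Finally, replacing $n$ by $n/4$ multiplies $r$ by a factor in $[4,12]$, so by \eqref{eq:Psi} it increases $\Psi$ by at most a constant factor. Hence $R(S,n,H)\lesssim\Psi$.

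\section{Proof of Lower Bounds in Theorem \ref{th:main}}

We work directly with $n$ i.i.d.\ observations. The binary entropy $h(w)=f(w)+f(1-w)$ satisfies
\begin{equation}\label{eq:h}
w\ln(e/w)-w^2\le h(w)\le w\ln(e/w),\qquad0<w\le1,
\end{equation}
because $w(1-w)\le f(1-w)\le w$. Fix $c\in(0,e^{-11}]$ with $c\ln(e/c)\le H_0/4$. Since $u\ln(e/u)$ increases on $(0,1]$,
\begin{equation}\label{eq:budget}
u\ln(eS/u)\le cH+c\ln(e/c)\le H/2\qquad\text{for }0<u\le ca .
\end{equation}

\subsection{The variance term}

For $0<u\le ca$, let $P_u=(\frac u{S-1},\dots,\frac u{S-1},1-u)$. Its entropy $h(u)+u\ln(S-1)$ is at most $H$ by \eqref{eq:h} and \eqref{eq:budget}, and has derivative $\ln\frac{(S-1)(1-u)}u\ge\ln S$. Take $u=ca$ and $d=\frac12(u\wedge\sqrt{u/n})$. Then
\[
D(P_{u-d}\|P_u)\le\chi^2(P_{u-d}\|P_u)=\frac{d^2}{u(1-u)}\le\frac1{2n}.
\]
By Pinsker's inequality, the two laws of the sample are within total variation distance $1/2$. For every sample, the two squared errors of an estimator add up to at least $(d\ln S)^2/2$. Therefore
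\begin{equation}\label{eq:twopoint}
R(S,n,H)\ge\frac{(d\ln S)^2}8\gtrsim H^2\wedge\frac{H\ln S}n\gtrsim\frac1n .
\end{equation}
If $r\le e^2$, then $S\le e^2n\ln n$, so $\ln S\lesssim nH$ and \eqref{eq:twopoint} gives $R(S,n,H)\gtrsim H\ln S/n$.

\subsection{The bias term}

By \eqref{eq:Psi}, it remains to show that $R(S,n,H)\gtrsim\rho^2$. We may assume that $S\le n^2$. Indeed, if $n<\sqrt S$, raising $n$ to $\lceil\sqrt S\rceil$ cannot increase $R$, and by \eqref{eq:saturate} it preserves the order of $\rho$.

\begin{lemma}\label{lem:match}
Let $m\ge1$ be an integer, $0<M\le1$, $\tau=M/(8m^2)$, and $0<q\le e^{-11}\tau$. There are random variables $W_0,W_1$ with values in $\{0\}\cup[q,M]$, both of mean $q$, whose first $m$ moments agree and which satisfy
\begin{equation}
|\bE h(W_0)-\bE h(W_1)|\ge\frac q8\ln\frac\tau q .
\end{equation}
\end{lemma}

We apply the lemma with
\begin{equation}
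m=\lceil3\ln n\rceil,\qquad M=\frac m{e^2n}\le\frac12,\qquad\tau=\frac1{8e^2nm}\asymp\delta,\qquad q=c\Big(\tau\wedge\frac aS\Big).
\end{equation}
Under prior $b\in\{0,1\}$, let $w_1,\dots,w_{S-1}$ be independent copies of $W_b$, and put
\begin{equation}
p_i=w_i\prod_{j<i}(1-w_j)\quad(i<S),\qquad p_S=\prod_{j<S}(1-w_j).
\end{equation}
In other words, to sample from $P$ we toss coins with biases $w_1,\dots,w_{S-1}$ and report the index of the first head, or $S$ if there is none. We write $\bE_b$ for the expectation over both $P$ and the sample.

\emph{The mean entropies are separated.} The chain rule gives
\begin{equation}\label{eq:chain}
H(P)=\sum_{i<S}h(w_i)\prod_{j<i}(1-w_j),\qquad
\bE_bH(P)=\bE h(W_b)\sum_{i<S}(1-q)^{i-1}.
\end{equation}
The last sum is at least $(S-1)(1-Sq)\ge S/4$. Hence
\begin{equation}\label{eq:gap}
|\bE_0H(P)-\bE_1H(P)|\ge\frac{Sq}{32}\ln\frac\tau q\ge\frac{ca}{32}\ln\Big(1+\frac{S\tau}a\Big)\gtrsim\rho .
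\end{equation}
For the middle inequality, note that $Sq\ln(\tau/q)$ equals $cS\tau\ln(1/c)$ if $S\tau\le a$, and $ca\ln\frac{S\tau}{ca}$ otherwise.

\emph{The samples are indistinguishable.} The sample is a function of $n$ tosses of each coin, and the records of different coins are independent under either prior. Generate each toss of coin $i$ in two stages. Declare it \emph{active} with probability $M$, and let it be a head with probability $w_i/M$ if it is active and a tail otherwise. Given a set of $k\le m$ active tosses, each record with $l$ heads among them has probability
\[
\bE\big[(W_b/M)^l(1-W_b/M)^{k-l}\big],
\]
which does not depend on $b$. So the total variation distance between the two laws of the sample is at most
\begin{equation}\label{eq:tv}
S\,\bP(\mathsf B(n,M)>m)\le S\binom nmM^m\le S\Big(\frac{enM}m\Big)^m=Se^{-m}\le\frac1n .
\end{equation}

\emph{Violations of the entropy constraint cost little.} Let $Z=\sum_{i<S}h(w_i)$, so that $H(P)\le Z$ by \eqref{eq:chain}. Every nonzero $w_i$ is at least $q$, so \eqref{eq:h} and \eqref{eq:budget} with $u=Sq$ give $\bE_bZ\le Sq\ln(e/q)\le H/2$. If $Z>H$, then $(Z-\bE_bZ)^2\ge Z^2/4\ge ZH/4$. Consequently,
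\begin{equation}\label{eq:outside}
\bE_b[Z\one(Z>H)]\le\frac4H\Var_b(Z)\le\frac4H\,h(M)\,\bE_bZ\le2h(M).
\end{equation}

Now take any estimator $\hat H$, with maximum risk $\mathcal R$ over $\mathcal M_S(H)$. By clipping, we may assume that $0\le\hat H\le H$. Its absolute bias is at most $\sqrt{\mathcal R}$ when $H(P)\le H$, and at most $H(P)\le Z\one(Z>H)$ otherwise. Thus \eqref{eq:outside} gives
\[
|\bE_b\hat H-\bE_bH(P)|\le\sqrt{\mathcal R}+2h(M),\qquad b=0,1 .
\]
Also $|\bE_0\hat H-\bE_1\hat H|\le H/n\le2\ln n/n$ by \eqref{eq:tv}. Combining these bounds with \eqref{eq:gap}, we obtain
\begin{equation}
\rho\lesssim\sqrt{\mathcal R}+h(M)+\frac{\ln n}n\lesssim\sqrt{\mathcal R}+\frac1{\sqrt n}\lesssim\sqrt{\mathcal R},
\end{equation}
where we used $h(M)\lesssim(\ln n)^2/n$ and then \eqref{eq:twopoint}. This proves Theorem~\ref{th:main}.

\section{Future work}

It is conjectured in \cite{HJW} that, in the second regime, the minimax root mean squared error has leading term $\frac12a\ln r$. We have not tracked the constant in the lower bound, and we do not address this conjecture. Since the priors are explicit and \eqref{eq:chain} is exact, they may be a convenient starting point for it.

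\appendices

\section{Auxiliary Lemmas}

Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $T_l$ be the Chebyshev polynomial defined by $T_l(\cos\theta)=\cos l\theta$.

\begin{lemma}[A.~A.~Markov; see {\cite[Ch.~4]{DL}}]\label{lem:markov}
Every polynomial $Q$ of degree at most $K$ satisfies $\|Q'\|\le2K^2\|Q\|$.
\end{lemma}

\begin{lemma}[Fej\'er kernel]\label{lem:fejer}
For each integer $m\ge1$ there is a polynomial $F_m$ of degree $m-1$ such that $F_m(0)=1$, the mean of $F_m(\sin^2\theta)$ over $\theta\in[0,\pi]$ is $1/m$, and $0\le F_m(x)\le1\wedge\frac1{m^2x}$ on $(0,1]$.
\end{lemma}
\begin{proof}
Since $\cos2l\theta=T_{|l|}(1-2\sin^2\theta)$, we can define $F_m$ by
\[
F_m(\sin^2\theta)=\sum_{|l|<m}\frac{m-|l|}{m^2}\cos2l\theta
=\Big|\frac1m\sum_{j=0}^{m-1}e^{2\mathrm ij\theta}\Big|^2=\frac{\sin^2m\theta}{m^2\sin^2\theta}.
\]
Each claim can be read off from one of these three expressions.
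\end{proof}

\begin{lemma}\label{lem:poisson}
Let $X\sim\Poi(\lambda)$, let $k\ge1$ be an integer, and let $\mu\ge\max\{\lambda,1\}$. Then $\bE(X)_k=\lambda^k$, and
\[
\bE[(X)_k^2]\le\lambda^k(\lambda+k)^k,\qquad\bP(X\le\lambda/2)\le e^{-\lambda/8},\qquad\bP(X>2\mu)\le2\lambda(e/4)^\mu .
\]
\end{lemma}
\begin{proof}
Shifting the summation index gives $\bE[(X)_k\phi(X)]=\lambda^k\bE\phi(X+k)$. Take $\phi=1$, and then $\phi(x)=(x)_k$. By Vandermonde's identity, $\bE(X+k)_k=\sum_j\binom kj\lambda^j(k)_{k-j}\le(\lambda+k)^k$. The two tail probabilities are at most $2^{\lambda/2}\bE2^{-X}=(2/e)^{\lambda/2}$ and $\bE(2^X-1)/(4^\mu-1)=(e^\lambda-1)/(4^\mu-1)$, respectively.
\end{proof}

\section{Proof of Lemmas}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:poly}}

Since $F_K(0)=1$, the function
\[
Q(y)=y\int_y^1\frac{1-F_K(x)}x\,dx
\]
is a polynomial of degree at most $K$ with $Q(0)=0$. By Lemma~\ref{lem:fejer},
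\begin{equation}\label{eq:Q}
0\le f(y)-Q(y)=y\int_y^1\frac{F_K(x)}x\,dx\le y\ln_+\frac1{K^2y}+(y\wedge K^{-2})\le K^{-2}.
\end{equation}
As $G$ is a best approximation, $\|G-f\|\le K^{-2}$, and so $\|G-Q\|\le2K^{-2}$. Lemma~\ref{lem:markov} gives $\|(G-Q)'\|\le4$. Hence $|G(y)-G(0)-Q(y)|\le4(y\wedge K^{-2})$, and \eqref{eq:Q} yields the pointwise bound.

For the coefficients, write $G(y)=\sum_{j\le K}b_jT_j(2y-1)$. The $b_j$ are cosine coefficients, so $|b_j|\le2\|G\|\le4$. By the recurrence $T_{j+1}(x)=2xT_j(x)-T_{j-1}(x)$, the absolute values of the coefficients of $T_j(2y-1)$ sum to at most $7^j$. Finally, $|\ln(4\Delta)|\lesssim K$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:symbol}}

Put $\lambda=np$, $y=p/(4\Delta)$, $\delta'=4\Delta/K^2\asymp\delta$, and $\omega=\bP(Y\le2n\Delta)$. Note that $K\le2\ln n$ and $n^{-2}\le\delta\le\Delta$. By independence,
\begin{equation}\label{eq:split}
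\bE(\xi-f(p))^j=\omega\,\bE(L-f(p))^j+(1-\omega)\,\bE(U-f(p))^j,\qquad j=1,2 .
\end{equation}
The case $j=1$ is the bias, and the case $j=2$ bounds the variance. We treat each term on the right in two ranges of $p$. By Minkowski's inequality and Lemmas~\ref{lem:poly} and~\ref{lem:poisson},
\begin{equation}\label{eq:V2}
\bE V^2\lesssim\Delta^2\,49^K\max_{1\le k\le K}\big(y(y+1)\big)^k\lesssim\Delta^2n^{7\epsilon/8}\max\{y,y^{2K}\},
\end{equation}
where we used $K\le4n\Delta$ and $98^K\le2^{7K}\lesssim n^{7\epsilon/8}$. Note also that $|L|\le|V|$ and $0\le V-L\le V^2$.

\emph{1) The term with $L$, for $p\le4\Delta$.} Here $p\lesssim(\ln n)^2(p\wedge\delta)$ and $f(p)^2\lesssim p^{2-\epsilon/2}\lesssim p\Delta n^{\epsilon/2}$. So \eqref{eq:V2} gives
\[
\bE(L-f(p))^2\lesssim\bE V^2+f(p)^2\lesssim p\Delta n^{7\epsilon/8}\lesssim n^{\epsilon-1}(p\wedge\delta).
\]
In particular, $\bE(V-L)\le\bE V^2\lesssim p\wedge\delta$. By \eqref{eq:gk}, $\bE V-f(p)=4\Delta\,[G(y)-G(0)-f(y)]$. Lemma~\ref{lem:poly} therefore gives
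\[
|\bE L-f(p)|\le p\ln_+(\delta'/p)+O(p\wedge\delta).
\]

\emph{2) The term with $L$, for $p>4\Delta$.} Now $y>1$, $\omega\le e^{-\lambda/8}\le n^{-8y}$, and $y^{2K}\le e^{2Ky}\le n^{4y}$. By \eqref{eq:V2}, $\omega\,\bE(L-f(p))^2\lesssim n^{-4}\le\delta/n$. By the Cauchy--Schwarz inequality, $\omega\,|\bE L-f(p)|\lesssim n^{-2}\le\delta$.

\emph{3) The term with $U$, for $p\le\Delta$.} Lemma~\ref{lem:poisson} with $\mu=n\Delta\ge16\ln n$ gives $1-\omega\le2pn^{-5}$. Since $|U|\le1+(X/n)^2$, we have $\bE(U-f(p))^2\lesssim1$. The contribution to \eqref{eq:split} is thus $O(n^{-3}(p\wedge\delta))$ for both values of $j$.

\emph{4) The term with $U$, for $p>\Delta$.} Here $\lambda\ge16\ln n$. Let $\tilde U=f(X/n)+\frac1{2n}$ and $z=X/\lambda-1$. Then
\[
\tilde U-f(p)=-pz\ln p-p(1+z)\ln(1+z)+\frac p{2\lambda}.
\]
Uniformly over $z\ge-1$,
\[
(1+z)\ln(1+z)=z+O(z^2)\qquad\text{and}\qquad(1+z)\ln(1+z)=z+\frac{z^2}2-\frac{z^3}6+O(z^4).
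\]
These follow from Taylor's theorem for $|z|\le1/2$, and by bounding each term for $|z|>1/2$. The Poisson central moments give $\bE z=0$, $\bE z^2=\lambda^{-1}$, $\bE z^3=\lambda^{-2}$ and $\bE z^4\le4\lambda^{-2}$. Hence
\[
|\bE\tilde U-f(p)|\lesssim\frac p{\lambda^2}=\frac1{n\lambda}\le\delta,\qquad
\bE(\tilde U-f(p))^2\lesssim\frac{p\ln^2(e/p)}n .
\]
Moreover, $|U-\tilde U|\le\one(X\le\lambda/2)$, and this event has probability at most $n^{-2}\le\delta\wedge(p/n)$. So both bounds also hold for $U$.

The four cases prove \eqref{eq:var1}. They also bound the absolute bias by $p\,[\ln_+x+C_0(x\wedge1)]$, where $x=\delta'/p$ and $C_0$ is a constant. To obtain \eqref{eq:bias1}, use
\[
\ln_+x+C_0(x\wedge1)\le\ln(1+e^{C_0}x),
\]
which is clear for $x\ge1$ and follows from concavity for $0\le x\le1$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:sum}}

The function $\psi(u)=\ln(1+\gamma e^u)$ is positive, convex and $1$-Lipschitz, and $\psi(0)\le\gamma$. Let $t=\ln(S/a)\ge\ln S$. Using convexity for $u\le t$ and the Lipschitz property for $u>t$, we get
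\[
\psi(u)\le\gamma+\frac ut\,\psi(t)+e^{u-t},\qquad u\ge0 .
\]
Put $u=\ln(1/p_i)$, multiply by $p_i$, and sum. The result is at most $\gamma+\frac Ht\psi(t)+Se^{-t}\le\gamma+a\psi(t)+a$, which is the first claim.

For the second claim, the terms with $p_i\ge S^{-2}$ sum to at most $(1+2\ln S)(1+H)\lesssim H\ln S$. Every other term is $O(\sqrt{p_i})=O(1/S)$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:match}}

\emph{Two grids.} For $b\in\{0,1\}$ and $0\le j<2m$, let
\[
\theta_{b,j}=\frac{(2j+b)\pi}{4m},\qquad x_{b,j}=\sin^2\theta_{b,j}.
\]
For $0<|l|<2m$, the geometric sum $\sum_je^{2\mathrm il\theta_{b,j}}$ vanishes. Hence every polynomial $\phi$ of degree less than $2m$ satisfies
\begin{equation}\label{eq:quad}
\frac1{2m}\sum_j\phi(x_{b,j})=\frac1\pi\int_0^\pi\phi(\sin^2\theta)\,d\theta,\qquad b=0,1 .
\end{equation}
Choose $j$ with probability $\frac12F_m(x_{b,j})$, and set $A_b=\frac M2x_{b,j}$. Taking $\phi=F_m$ in \eqref{eq:quad} shows that these probabilities sum to one. Taking $\phi(x)=x^kF_m(x)$ shows that $\bE A_0^k=\bE A_1^k$ for $k\le m$. Since $F_m(0)=1$ and $\sin\frac\pi{4m}\ge\frac1{2m}$,
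\begin{equation}\label{eq:atom}
\bP(A_0=0)=\frac12,\qquad A_1\ge\tau .
\end{equation}

\emph{Two shifts.} Let $J(s)=\bE\ln(A_1+s)-\bE\ln(A_0+s)$. By \eqref{eq:atom} and $q\le\tau$,
\[
J(q)-J(\tau)=\bE\ln\frac{A_0+\tau}{A_0+q}-\bE\ln\frac{A_1+\tau}{A_1+q}\ge\frac12\ln\frac\tau q-\ln2 .
\]
So we can fix $s\in\{q,\tau\}$ with $|J(s)|\ge\frac14\ln\frac\tau q-\frac12\ln2$. Note that $q\le A_b+s\le M$.

\emph{Reweighting.} Given $A_b$, let $W_b=A_b+s$ with probability $q/(A_b+s)$, and let $W_b=0$ otherwise. Then $\bE W_b^k=q\,\bE(A_b+s)^{k-1}$ for $k\ge1$, so both means equal $q$ and the first $m$ moments agree. By \eqref{eq:h},
\[
0\le q\,\bE\ln\frac e{A_b+s}-\bE h(W_b)\le\bE W_b^2\le q .
\]
Therefore
\[
|\bE h(W_0)-\bE h(W_1)|\ge q\,(|J(s)|-1)\ge\frac q8\ln\frac\tau q,
\]
where the last step uses $\ln(\tau/q)\ge11>8+4\ln2$.\hfill$\square$

\end{document}
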